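# The exact detection level of a sparse principal component, for every sparsity and sample size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax detection level, with its exact constant, for a $k$-sparse principal component in the Gaussian spiked covariance model. The only assumption is that the sample size $n$ and the dimension $p$ tend to infinity. One scalar variational problem gives the level for every $k\le p$. Above the level both errors vanish, even if $k$ is unknown. Below it we compute the limit of the minimax risk, which is the same as without sparsity. The level is explicit whenever $k=o(p)$ or $n=o(p)$, and it changes form at $k=n$, at $k=(n^3p)^{1/4}$ and at $k\asymp\sqrt{np}$.

## 1. Introduction

When variables outnumber observations, principal component analysis usually relies on the assumption that the leading direction involves few of them. The standard model [Johnstone and Lu (2009)] takes $n$ independent observations from $\mathcal N(0,I_p+\theta vv^\top)$, where the unit vector $v$ has at most $k$ nonzero entries. What is the smallest $\theta$ at which such data can be told apart from white noise?

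Berthet and Rigollet (2013) showed that the $k$-sparse largest eigenvalue detects at the level $C\sqrt{k\log(ep/k)/n}$, provided this is at most one. Their lower bound has the same order when $p\ge k^{2+\varepsilon}$, and Cai, Ma and Wu (2015) removed that restriction. Smaller samples were studied in a closely related mixture model. There Verzelen and Arias-Castro (2017) found the rates, apart from a gap for $k$ just below $\sqrt{np}$, and Jin, Ke and Wang (2017) found the phase diagram of exponents. These results leave at least a constant factor open.

Exact constants are known under particular priors and scalings. Onatski, Moreira and Hallin (2013) treated $k=p$ with $n\asymp p$. Second moment bounds for sparse priors appear in Perry et al. (2018). In the Wigner model, the bounds of Banks et al. (2018) and Perry, Wein and Bandeira (2020) become tight as a fixed ratio $k/p$ is sent to zero. For i.i.d. priors and $n\asymp p$, the estimation threshold is given by a replica formula [Lesieur, Krzakala and Zdeborová (2015), Miolane (2017)], which Barbier and Macris (2019) extended to some sublinear sparsities. That threshold also governs detection in the Wigner model [El Alaoui, Krzakala and Jordan (2020)], and El Alaoui and Jordan (2018) conjectured the analogue for rectangular matrices.

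We solve the minimax problem with no relation between $n$, $p$ and $k$. The level is the replica threshold, maximized over the law of one coordinate of the spike. We show that this formula remains exact however unbalanced the parameters are, including when $n$ is smaller than any given unbounded function of $p$. For $k=o(p)$ we evaluate it in closed form. We also find the limit of the risk below the level, and we show that not knowing $k$ costs nothing. We do not study the critical window or computational cost.

Several ideas in the proofs come from elsewhere. The upper bound uses a Poisson interpolation in the style of Franz and Leone (2003), and a shifted form of the Gaussian convexity of Chen (2023). The lower bound uses the joint convexity of the free energy, as in Chen, Mourrat and Xia (2022). It then restricts a second moment to small overlaps, a quantity studied by Bandeira et al. (2022).

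Section 2 states the results, and Section 3 collects bounds for Gaussian channels. Section 4 analyzes the variational problem. Sections 5 and 6 prove the upper and lower bounds, and Section 7 gives extensions.

**Notation.** We write $|\cdot|$ for the Euclidean or Frobenius norm, $a\cdot b$ for the inner product, and $\mathcal B_0(k)$ for the $k$-sparse unit vectors of $\mathbb R^p$. The variable $z$ is standard normal, $Z$ is a standard Gaussian array, and $u$ is uniform on the unit sphere of $\mathbb R^n$. Limits are taken as $n\wedge p\to\infty$. Constants $c,C>0$ may depend on fixed auxiliary parameters such as $\varepsilon$. We set
$$\rho=\frac kp,\quad \Lambda=\log\frac pk,\quad \kappa=\frac{np}{k^2},\quad h(t)=t-\log(1+t),\quad J(q)=-\frac{q+\log(1-q)}2 .$$

## 2. The testing problem and its detection level

Let $Y$ be the $p\times n$ matrix of observations. We test
$$H_0: Y=Z\qquad\text{against}\qquad H_1: Y=\sqrt\theta\,vg^\top+Z,\quad v\in\mathcal B_0(k),$$
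where $g\sim\mathcal N(0,I_n)$ is independent of $Z$. Call the two laws $\mathbf P_0$ and $\mathbf P_{\theta,v}$. The minimax risk is
$$\mathsf R(\theta)=\inf_\phi\Big\{\mathbf P_0(\phi=1)+\sup_{v\in\mathcal B_0(k)}\mathbf P_{\theta,v}(\phi=0)\Big\}.$$

For a random array $S$ independent of $Z$, let $\mathsf D(S)$ be the Kullback–Leibler divergence of the law of $S+Z$ from that of $Z$. Let $\mathcal M(\theta)$ be the set of laws $\mu$ of symmetric real variables $\xi$ with $\mathbf P(\xi\ne0)\le k/p$ and $p\,\mathbb E\xi^2=n\theta$. Put
$$\psi_\mu(q)=\mathsf D(\sqrt q\,\xi),\qquad \Delta(\mu)=\sup_{0\le q<1}\{p\,\psi_\mu(q)-nJ(q)\},$$
and define
$$\theta_*=\theta_*(n,p,k)=\sup\{\theta:\ \Delta(\mu)=0\text{ for some }\mu\in\mathcal M(\theta)\}.$$
Informally, $p\psi_\mu(q)$ is the evidence in the rows of $Y$ along a direction having squared correlation $q$ with $g$, and $nJ(q)$ is the price of finding that direction. We show in Section 3 that $\theta_*\le\sqrt{p/n}$.

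**Theorem 2.1.** *Fix $\varepsilon\in(0,1)$ and let $n\wedge p\to\infty$. The following hold uniformly in $1\le k\le p$ and $\theta$.*

(i) *If $\theta\ge(1+\varepsilon)\theta_*$, then $\mathsf R(\theta)\to0$.*

(ii) *If $\theta\le(1-\varepsilon)\theta_*$, then $\mathsf R(\theta)=\mathsf r(n\theta^2/p)+o(1)$, where*
$$\mathsf r(\beta)=2\,\mathbf P\Big(z>\tfrac12\sqrt{-\tfrac12\log(1-\beta)}\Big).$$

The limit in (ii) does not involve $k$. Thus sparsity gives no asymptotic advantage below $\theta_*$.

**Theorem 2.2.** *Let $n\wedge p\to\infty$.*

(a) *If $k=o(p)$ and $k\le n$, then*
$$\theta_*\sim h^{-1}\Big(\frac{2k}n\log\frac pk\Big).$$
*In particular, $\theta_*\sim2\sqrt{k\log(p/k)/n}$ when $k\log(p/k)=o(n)$.*

(b) *If $n<k=o(\sqrt{np})$, then*
$$\theta_*\sim\frac kn\times\begin{cases}2\big(\sqrt{\log(p/n)}-\sqrt{\log(k/n)}\big)^2,& k^4\le n^3p,\\ \log(np/k^2),& k^4\ge n^3p.\end{cases}$$

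(c) *If $n=o(p)$ and $np/k^2\to\kappa_\infty\in[0,\infty)$, then $\theta_*\sim\tau(\kappa_\infty)\sqrt{p/n}$, where $\tau(0)=1$ and*
$$\tau(\kappa)=\inf_{0<q<1}\frac{\operatorname{arcosh}(1+2\kappa J(q))}{q\sqrt\kappa}.$$

Along subsequences, these cases cover all of $k=o(p)$ and all of $n=o(p)$. Part (b) is the boundary of Ingster (1997) and Donoho and Jin (2004) for sparse normal means, with $(p,k)$ replaced by $(p/n,k/n)$. Part (c) has the form of the high-temperature condition for spherical spin glasses [Talagrand (2006)]. Numerically, $\tau(\kappa)=1$ for $\kappa$ up to about $18.8$. So when $n=o(p)$, sparsity lowers the detection level only if $k$ is below about $0.23\sqrt{np}$.

## 3. Link with Gaussian channels

We first recall standard properties of $\mathsf D$. The likelihood ratio of $S+Z$ is $L_S(y)=\mathbb E\,e^{S\cdot y-|S|^2/2}$, and
$$\mathsf D(S)=\max\{\mathbb Ef(S+Z):\ \mathbb Ee^{f(Z)}\le1\},\tag{3.1}$$
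with the maximum attained at the convex function $f=\log L_S$. The functional $\mathsf D$ is convex in the law of $S$, invariant under orthogonal maps, and at most $\mathbb E|S|^2/2$. It satisfies $\mathsf D(S)\ge\sum_j\mathsf D(S_j)$, with equality for independent coordinates. By the chain rule, $\mathsf D(S,S')-\mathsf D(S)$ is the mean of $\mathsf D(S')$ computed under the posterior given $S+Z$.

Taking a Gaussian log-likelihood ratio for $f$ in (3.1) gives, for every unit vector $w$,
$$\mathsf D(S)\ge\tfrac12h\big(\mathbb E(S\cdot w)^2\big).\tag{3.2}$$
Hence $\psi_\mu(q)\ge\frac12h(qn\theta/p)$ on $\mathcal M(\theta)$, and letting $q\to0$ shows that $\theta_*\le\sqrt{p/n}$. The function $J$ is convex, $J(q)\ge q^2/4$, and
$$\tfrac12h(t)=\max_{0\le q<1}\{qt/2-J(q)\},\quad\text{attained at }q=t/(1+t).\tag{3.3}$$

For bounded arrays $T_i$, let $F(s_1,\dots,s_l)=\mathsf D(\sqrt{s_1}T_1,\dots,\sqrt{s_l}T_l)$. Write $\langle\cdot\rangle$ and $\operatorname{Cov}$ for posterior means and covariances. Then $F$ is jointly convex, and
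$$\partial_iF=\tfrac12\mathbb E|\langle T_i\rangle|^2,\qquad \partial_i\partial_jF=\tfrac12\mathbb E|\operatorname{Cov}(T_i,T_j)|^2\tag{3.4}$$
[Guo, Shamai and Verdú (2005), Payaró and Palomar (2009), Chen, Mourrat and Xia (2022)]. In particular, $\mathsf D(\sqrt sS)\le s\mathsf D(S)$ for $s\le1$.

Call a random vector of $\mathbb R^p$ *invariant* if its law is unchanged by permutations and sign changes of the coordinates. The *orbit* of a fixed $x^0\in\mathbb R^p$ is a uniformly random signed permutation of $x^0$. We also use the following *monotonicity principle*. If $f$ is convex and unchanged by sign changes of the rows, then $\mathbb Ef(x^0+Z)$ and $\mathbb Ef(x^0u^\top+Z)$ are convex and even in each $x^0_j$, and hence nondecreasing in each $|x_j^0|$.

**Lemma 3.1.** *Let $x,x'$ be independent orbits of $x^0$. Let $\xi,\xi'$ be independent with symmetric law $\mu$.*

(a) *If $q\mathbb E\xi^2<2$, then $\psi_\mu(q)\le(\mathbb E\cosh(q\xi\xi')-1)/(2-q\mathbb E\xi^2)$.*

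(b) *For $t\ge0$,*
$$\mathsf D(\sqrt t\,x)\le\log\mathbb Ee^{t\,x\cdot x'}\le\frac{t^2|x^0|^4}{2p}\cosh(t|x^0|_\infty^2).$$

(c) *If $x^0$ has $k$ nonzero entries, all equal to $a$, then $\mathsf D(x)\le k\,\mathbb E\log(1+2\rho e^{az+a^2/2})$.*

(d) *Suppose that, with probability at least $s$, a sample of size $p$ from $\mu$ can be reordered so that $|\xi_j|\ge|x_j^0|$ for all $j$. Then $\mathsf D(\sqrt{sq}\,x)\le p\psi_\mu(q)+\log2$.*

*Proof.* (a) The likelihood ratio $L$ of $\sqrt q\xi+z$ is at least $1-q\mathbb E\xi^2/2$. By Taylor's formula, $L\log L-L+1\le(L-1)^2/(2-q\mathbb E\xi^2)$. Under the null, $\mathbb EL^2=\mathbb E\cosh(q\xi\xi')$.

(b) The first inequality is Jensen's. Averaging over signs gives $\mathbb E\prod_j\cosh(t|x^0_j||x^0_{\sigma(j)}|)$ for a uniform permutation $\sigma$. The entries of a randomly permuted vector are negatively associated [Joag-Dev and Proschan (1983)], so this is at most the product of the expectations. That product is at most $\exp\{p^{-1}\sum_{i,j}(\cosh(tx_i^0x_j^0)-1)\}$. Now use $\cosh y-1\le\frac12y^2\cosh y$.

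(c) Take $k$ disjoint blocks of size $m=\lfloor p/k\rfloor\ge1/(2\rho)$, and put one entry $a$ at a uniform position in each. The orbit is a symmetrization of this prior, so its divergence is no larger. In one block, apply Jensen's inequality to the $m-1$ null coordinates. This bounds the divergence of the block by $\mathbb E\log(1+e^{az+a^2/2}/m)$.

(d) The function $f=\log\{(1+L_{\sqrt qx})/2\}$ is convex, invariant under signed permutations, and at least $-\log2$. Use it in (3.1) for the i.i.d. vector. By monotonicity, $p\psi_\mu(q)\ge s\mathsf D(\sqrt qx)-\log2$. ∎

**Lemma 3.2.** *Let $H(y)=\varphi(y^2)$, with $\varphi$ convex and of at most linear growth. Put $G(y)=\mathbb EH(y+z)-\mathbb EH(z)$. For $\mu\in\mathcal M(\theta)$,*
$$\psi_\mu(q)\ge\mathbb EG(\sqrt q\xi)-\log\mathbb Ee^{H(z)-\mathbb EH(z)},\qquad p\,\mathbb EG(\sqrt q\xi)\ge kG\big(\sqrt{qn\theta/k}\big).\tag{3.5}$$
*Let $G_t$ correspond to $H(y)=(y^2-t^2)_+$. Then $G_t(y)\ge(y^2-t^2-1)_+$, and for $0<\alpha<1/2$,*
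$$\psi_\mu(q)\ge\alpha\,\mathbb EG_t(\sqrt q\xi)-\frac{4\alpha^2}{1-2\alpha}e^{-t^2/2}.\tag{3.6}$$

*Proof.* The first bound is (3.1). The variable $(y+z)^2$ has law $\chi^2_{1+2j}$ with $j$ Poisson of mean $y^2/2$. Since $\mathbb E\varphi(\chi^2_{1+2j})$ is convex in $j$, the function $G$ is convex in $y^2$. It vanishes at zero, so Jensen's inequality gives the second bound.

For $W=(z^2-t^2)_+$ we have $\mathbf P(W>w)\le e^{-(t^2+w)/2}$. Hence $\mathbb EW\le2e^{-t^2/2}$ and $\mathbb E(e^{\alpha W}-1-\alpha W)\le4\alpha^2e^{-t^2/2}/(1-2\alpha)$. These bounds and $G_t\ge0$ give the remaining claims. ∎

## 4. Analysis of the detection level

We first define the signals that will be used in the lower bound.

**Definition 4.1.** A sequence $\theta$ is *hidden* if $N:=n(\theta\wedge1)^2\to\infty$ and there is a $k$-sparse $x^0$ with $|x^0|^2=n\theta$ whose orbit $x$ satisfies:

- **(H1)** $\sup_{0\le q<1}\{\mathsf D(\sqrt qx)-nJ(q)\}=o(N)$;
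- **(H2)** $\beta:=n\theta^2/p\le1$ and $(\theta\wedge1)|x^0|_\infty^2=O(\log(e/\beta))$.

By (H2), for all small $\eta$,
$$\beta\cosh(t|x^0|_\infty^2)\le\beta(e/\beta)^{C\eta}\le\beta+C'\eta\qquad\text{if }|t|\le\eta(\theta\wedge1).\tag{4.1}$$

**Lemma 4.1.** *If $\theta$ is hidden, then $\theta_*\ge(1-o(1))\theta$.*

*Proof.* Fix $s<1$, and let $\mu\in\mathcal M(s\theta)$ be the law of $\sqrt s\,x_1$. For $q\le\eta(\theta\wedge1)$, Lemma 3.1(a) and (4.1) give
$$p\psi_\mu(q)\le s^2\,\frac{1+C'\eta}{1-\eta/2}\cdot\frac{nq^2}4 .$$
This is at most $nJ(q)$ when $\eta$ is small. For larger $q$ we have $nJ(q)\ge\eta^2N/4$, so eventually $p\psi_\mu(q)\le s\mathsf D(\sqrt qx)\le nJ(q)$. Thus $\Delta(\mu)=0$. ∎

Every sequence $(n,p,k)$ with $n\wedge p\to\infty$ has a subsequence in one of four cases. Put $\Gamma=(\log(k/n))_+$.

1. $\rho\to0$ and $k\Lambda/n$ is bounded.
2. $\rho\to0$, $k\Lambda/n\to\infty$ and $\kappa\to\infty$. Here we may assume that $\Gamma/\Lambda$ converges, and that either $k\le n$ throughout or $k>n$ throughout.
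3. $n/p\to0$ and $\kappa\to\kappa_\infty<\infty$.
4. $\rho$ and $n/p$ are bounded away from zero.

It suffices to prove our theorems in each case. Define
$$M=k\log(ep/k)\ \text{ if }k\le n,\qquad M=n\sqrt{\log(e+\kappa)}\ \text{ if }k>n.$$
Then $M\to\infty$, and $M/n\to\infty$ in Case 2.

**Proposition 4.1.** *Fix $\varepsilon\in(0,1)$. In each of the four cases:*

(a) *some sequence $\theta\ge(1-\varepsilon)\theta_*$ is hidden;*

(b) *eventually $\Delta(\mu)\ge cM$ for all $\theta\ge(1+\varepsilon)\theta_*$ and $\mu\in\mathcal M(\theta)$. In Case 2, moreover, $p\psi_\mu(q)\ge cM$ for a fixed $q<1$.*

*Proof of Proposition 4.1 and Theorem 2.2.* Since $\Delta$ increases under dilation of $\mu$, only the smallest $\theta$ in (b) matters. In Cases 1–3 we prove (a) and (b), for every $\varepsilon$, with an explicit $\bar\theta$ in place of $\theta_*$. Lemma 4.1 and the definition of $\theta_*$ then give $\theta_*\sim\bar\theta$, which proves both results.

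We will use Lemma 3.2 with $t^2=2\Lambda$, which gives
$$p\psi_\mu(q)\ge\alpha qn\theta-k\Lambda-C_\alpha k\qquad(0<\alpha<1/2).\tag{4.2}$$

**Case 1.** Let $\bar\theta=h^{-1}(2k\Lambda/n)$. It is bounded, and $n\bar\theta^2\asymp k\Lambda\asymp M$.

For (b), let $\theta=(1+\varepsilon)\bar\theta$ and choose $\alpha$ with $2\alpha\theta=(1+\varepsilon/2)\bar\theta$. By (4.2), (3.3) and the convexity of $h$,
$$\Delta(\mu)\ge\tfrac n2h(2\alpha\theta)-k\Lambda-Ck\ge\tfrac\varepsilon2k\Lambda-Ck.$$

For (a), take $\theta=\bar\theta/(1+\varepsilon)$, and let $x^0$ have $k$ equal nonzero entries. Apply Lemma 3.1(c), together with $\log(1+e^y)\le\log2+y_+$ and $az\le\varepsilon a^2/2+z^2/(2\varepsilon)$. Using (3.3), we get
$$\mathsf D(\sqrt qx)\le(qn\bar\theta/2-k\Lambda)_++Ck\le nJ(q)+Ck.$$
This is (H1). Condition (H2) holds because $\beta\asymp\rho\Lambda$ and $\theta|x^0|_\infty^2\asymp\Lambda$.

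**Case 2.** Here $\Lambda-\Gamma\to\infty$. Let $\bar\theta=ka_*^2/n$, where
$$a_*^2=\sup_{0<\gamma\le1}\frac{2(\gamma\Lambda-\Gamma)}{\gamma(1+\gamma)}=\begin{cases}2(\sqrt{\Lambda+\Gamma}-\sqrt\Gamma)^2,&\Gamma\le\Lambda/3,\\ \Lambda-\Gamma,&\Gamma\ge\Lambda/3.\end{cases}$$
Then $\Lambda-\Gamma\le a_*^2\le2(\Lambda-\Gamma)$ and $\bar\theta\to\infty$. This $\bar\theta$ agrees with Theorem 2.2(b) when $k>n$. When $k\le n$ it equals $2k\Lambda/n\sim h^{-1}(2k\Lambda/n)$.

For (a), let $x^0$ have $k$ entries equal to $a$, with $a^2=(1-\varepsilon)a_*^2$. Since $\Gamma/\Lambda$ converges, some fixed $\gamma$ eventually attains at least $1-\varepsilon/2$ times the supremum. Lemma 3.1(c) and $\log(1+y)\le y^\gamma/\gamma$ give
$$\mathsf D(x)\le\frac{2k}\gamma e^{\gamma(1+\gamma)a^2/2-\gamma\Lambda}\le\frac{2k}\gamma e^{-\Gamma-\varepsilon\gamma a_*^2/4}=o(n).$$
This implies (H1). Condition (H2) follows from $\beta\le a_*^4e^{\Gamma-\Lambda}$.

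For (b), let $\theta=(1+\varepsilon)\bar\theta$. If $k\le n$, use (4.2) with $q$ and $2\alpha$ close to one. If $k>n$, fix $q<1$ with $q(1+\varepsilon)>1$. Then eventually $a:=\sqrt{qn\theta/k}\ge a_*+2$. Put
$$d=\sqrt{2\Gamma}\ \text{ if }\Gamma\le\Lambda/3,\qquad d=a_*\ \text{ otherwise},\qquad t=a_*+d.$$
In both subcases $d^2\le2\Gamma$ and $t^2/2-d^2=\Lambda-\Gamma$. Since $t\to\infty$,
$$G_t(a)\ge2t\,\mathbf P(z\ge d-1)-2e^{-t^2/2}\ge c\,te^{-d^2/2}.$$
Take $\alpha=\frac14e^{d^2/2-\Gamma}\le\frac14$ in Lemma 3.2. We obtain
$$p\psi_\mu(q)\ge k\alpha G_t(a)-8p\alpha^2e^{-t^2/2}\ge\tfrac c4\,tn-\tfrac n2 .$$
As $t\ge a_*\ge\sqrt{\log\kappa}$, this proves (b).

**Case 3.** Here $M\asymp n$. Put
$$\Psi(y)=\frac{\cosh(y\sqrt{\kappa_\infty})-1}{2\kappa_\infty},$$
read as $y^2/4$ if $\kappa_\infty=0$. Then $\tau=\tau(\kappa_\infty)\in(0,1]$ is the largest number such that $\Psi(\tau q)\le J(q)$ for all $q$. Let $\bar\theta=\tau\sqrt{p/n}$.

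For (a), let $\mu\in\mathcal M(\bar\theta)$ put mass $\rho/2$ on each of $\pm a$, where $a^2=\tau\sqrt\kappa$. Since $p\rho^2=n/\kappa$ and $\mathbb E\xi^2\to0$, Lemma 3.1(a) gives $p\psi_\mu(q)\le n\Psi(\tau q)+o(n)$ uniformly in $q$. Let $x^0$ have $\lfloor(1-\eta)k\rfloor$ nonzero entries equal to $a$. As $k\to\infty$, a sample from $\mu$ dominates $x^0$ with probability tending to one. By Lemma 3.1(d), $\sqrt{1-\eta}\,x^0$ satisfies (H1). Its entries are bounded and $\beta\le1$, so (H2) holds. Take $\eta=\varepsilon/3$.

For (b), let $\theta=(1+\varepsilon)\bar\theta$. Choose $q$ such that $\Psi(y)>J(q)$ for $y=(1+\varepsilon)\tau q$. It suffices to show that $p\psi_\mu(q)\ge n\Psi(y)-o(n)$ uniformly in $\mu$. If $\kappa_\infty=0$, this follows from (3.2).

If $\kappa_\infty>0$, then $\rho\to0$ and $qn\theta/k\to b^2:=y\sqrt{\kappa_\infty}$. Let $\varphi(w)=e^{-b^2/2}\cosh(b\sqrt w)$ on $[0,T]$, continued beyond $T$ by its tangent line. Applying (3.5) to $\rho\varphi$ gives
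$$p\psi_\mu(q)\ge p\rho^2\Big\{\mathbb E\varphi((b+z)^2)-\mathbb E\varphi(z^2)-\tfrac12\operatorname{Var}\varphi(z^2)-o(1)\Big\}.$$
As $T\to\infty$, both the difference of means and the variance tend to $\cosh(b^2)-1$. This gives the required bound.

**Case 4.** Here $M\asymp p$. The three-point law in $\mathcal M(\theta)$ satisfies $\psi_\mu(q)\le\log\mathbb E\cosh(q\xi\xi')\le\frac12(qn\theta/k)^2$. Hence $\theta_*\ge\rho\sqrt{p/(2n)}$. So $\theta_*\asymp\sqrt{p/n}$ is bounded, and $N\asymp p$ for $\theta\asymp\theta_*$.

*Claim.* If $\theta\asymp\sqrt{p/n}$, $\mu\in\mathcal M(\theta)$ and $\Delta(\mu)=o(p)$, then for every $\eta>0$ some sequence $\theta'\ge(1-4\eta)\theta$ is hidden.

Applied to $\theta=(1-\varepsilon/2)\theta_*$, the claim gives (a). If (b) failed along a subsequence, the claim applied to $\theta=(1+\varepsilon)\theta_*$ would contradict Lemma 4.1.

To prove the claim, let $m=\mathbb E\xi^2=n\theta/p$, which is bounded away from zero. For small fixed $y$, the hypothesis at $q=y/m$ gives
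$$\psi_\mu(y/m)\le\frac{y^2}{4\beta}(1+O(y))+o(1).$$
Comparison with (3.2) yields $\limsup\beta\le1$. Comparison with (3.6) at $\alpha=1/4$ yields
$$\mathbb E\Big(\frac{\xi^2}m-\frac{t^2+1}y\Big)_+\le O(y)+\frac2ye^{-t^2/2}+o(1).$$
Choosing $y$ small and then $t$ large, we find a constant $T$ such that eventually $\mathbb E(\xi^2-Tm)_+\le\eta m$.

Let $Q(r)=\inf\{a\ge0:\mathbf P(|\xi|>a)\le r\}$, and set
$$x_j^0=\sqrt{Tm}\wedge Q(j/p+\eta/T).$$
This vector is $k$-sparse, and $|x^0|^2\ge n\theta(1-2\eta-T/p)$. By the Dvoretzky–Kiefer–Wolfowitz inequality, a sample from $\mu$ dominates $x^0$ with probability tending to one. By Lemma 3.1(d), $\sqrt{1-\eta}\,x^0$ satisfies (H1). It satisfies (H2) because $\limsup\beta\le1$ and $\theta|x^0|_\infty^2\le T\beta$. ∎

## 5. Detection above the level

Write $g=|g|u$. Given $|g|$, the signal has the form $xu^\top$ with $x$ a multiple of $v$. We first show that $\mathsf D(xu^\top)$ is large under every prior on $x$, and then turn this into a test.

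### 5.1. Bounds on the divergence

**Lemma 5.1.** *Let $x$ be bounded and invariant, and let $\mu$ be the law of $x_1$.*

(a) *For fixed $q<1$, $\ \mathsf D(xu^\top)\ge p\psi_\mu(q)-C_qn$.*

(b) *Suppose that $\mathsf D(\sqrt rx)\le Cne^{Cr}$ for all $r\ge0$. Then, for fixed $\eta>0$,*
$$\mathsf D(\sqrt{1+2\eta}\,xu^\top)\ge\Delta(\mu)-o(1).$$

*Proof.* (a) Take a set of at most $e^{C_qn}$ unit vectors $w$ such that every $u$ has $u\cdot w\ge\sqrt q$ for one of them. In (3.1), let $e^{f(Y)}$ be the average of $L_{\sqrt qx}(Yw)$ over this set. Keep only the term with $u\cdot w\ge\sqrt q$. By monotonicity, $\mathbb Ef\ge\mathsf D(\sqrt qx)-C_qn$, and $\mathsf D(\sqrt qx)\ge p\psi_\mu(q)$.

(b) Let $\nu$ be Poisson with mean $t$, let $g_\nu\sim\mathcal N(0,I_\nu)$, and define
$$F(t,r)=\mathbb E_\nu\,\mathsf D\big(xg_\nu^\top/\sqrt n,\ \sqrt r\,x\big).$$
Let $m$ be the posterior mean of $x$ in this experiment. Then $\partial_rF=\frac12\mathbb E|m|^2$, while $\partial_tF$ is the expected gain from one more column. By the chain rule, (3.2) in the direction of $m$, and (3.3),
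$$\partial_tF\ge\tfrac12\mathbb E\,h(|m|^2/n)\ge\frac qn\,\partial_rF-J(q)\qquad\text{for every }q\in[0,1).$$
Set $T=(1+\eta)n$, and integrate along the segment from $(0,Tq/n)$ to $(T,0)$. This gives
$$F(T,0)\ge\mathsf D\big(\sqrt{(1+\eta)q}\,x\big)-TJ(q)\ge(1+\eta)\{p\psi_\mu(q)-nJ(q)\}.$$
Hence $F(T,0)\ge\Delta(\mu)$.

Now condition on $\nu$ and on $\varrho=|g_\nu|^2/n$. By convexity in the law, $F(T,0)\le\mathbb E\,\mathsf D(\sqrt\varrho\,xu_\nu^\top)$, where $u_\nu$ is uniform on the sphere of $\mathbb R^\nu$. If $\nu\ge n$, then $u_\nu$ is a random rotation of $(u,0)$. So on the event $\{\nu\ge n,\ \varrho\le1+2\eta\}$, the integrand is at most $\mathsf D(\sqrt{1+2\eta}\,xu^\top)$.

The complementary event has probability at most $2e^{-cn}$. On it, the integrand is at most $\mathsf D(\sqrt\varrho x)\le Cne^{C\varrho}$. Since $\mathbb Ee^{2C\varrho}=O(1)$, the Cauchy–Schwarz inequality shows that this event contributes $o(1)$. ∎

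**Proposition 5.1.** *Fix $\varepsilon\in(0,1)$ and let $\theta=(1+\varepsilon)\theta_*$. There is $c>0$ such that, for large $n\wedge p$ and all $k$, every prior for $x$ on $\sqrt{n\theta}\,\mathcal B_0(k)$ satisfies $\mathsf D(xu^\top)\ge cM$.*

*Proof.* If the statement failed, the ratio $\mathsf D(xu^\top)/M$ would tend to zero along a sequence in one of the four cases. Symmetrization does not increase $\mathsf D$, so we may assume that $x$ is invariant. Then $\mu\in\mathcal M(\theta)$. Fix $\eta>0$ with $(1-\eta)(1+\varepsilon)/(1+2\eta)\ge1+\varepsilon/2$.

In Case 2, combine Lemma 5.1(a) with Proposition 4.1(b) and $M/n\to\infty$. In Cases 1 and 4, $\theta$ is bounded and $\mathsf D(\sqrt rx)\le rn\theta/2$. Apply Lemma 5.1(b) to $x/\sqrt{1+2\eta}$, and then Proposition 4.1(b).

In Case 3, we have $\theta\to\infty$ and $p/\theta^2\asymp n\asymp M$. Let $T=2(t^2+1)$, for a constant $t$ to be chosen. Suppose first that $p\,\mathbb E(x_1^2-T)_+\ge\eta n\theta$. Then (3.6) with $\alpha=A/\theta$ gives
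$$p\psi_\mu(1/2)\ge A\eta n/2-CA^2e^{-t^2/2}n .$$
Choose $A$, and then $t$, so that this exceeds $(C_{1/2}+1)n$. Lemma 5.1(a) concludes.

Otherwise, clip the entries of $x$ to $[-\sqrt T,\sqrt T]$, obtaining $\bar x$. By (3.1) and monotonicity, $\mathsf D(xu^\top)\ge\mathsf D(\bar xu^\top)$. The law of $\bar x_1$ lies in $\mathcal M(\theta')$ for some $\theta'\ge(1-\eta)\theta$. Since $\bar x$ is a mixture of orbits, Lemma 3.1(b) gives $\mathsf D(\sqrt r\bar x)\le Cnr^2\cosh(rT)$. Apply Lemma 5.1(b) to $\bar x/\sqrt{1+2\eta}$, and then Proposition 4.1(b). ∎

### 5.2. An optimal test

The next result contains Theorem 2.1(i).

**Theorem 5.1.** *Fix $\varepsilon\in(0,1)$. There is $c>0$ such that, for large $n\wedge p$ and every $k$, some symmetric convex set $\mathcal A_k$ satisfies*
$$\mathbf P_0(Y\notin\mathcal A_k)\le e^{-cM},\qquad\mathbf P_{\theta,v}(Y\in\mathcal A_k)\le e^{-cM}+e^{-cn}$$
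*for all $\theta\ge(1+\varepsilon)\theta_*$ and $v\in\mathcal B_0(k)$.*

*Proof.* Let $\theta_1=(1+\varepsilon/2)\theta_*$ and $V=\sqrt{n\theta_1}\,\mathcal B_0(k)$. The set $V$ is compact, so some prior on $V$ minimizes $\mathsf D(xu^\top)$. Let $K\ge cM$ be the minimum, and let $f$ be the corresponding log-likelihood ratio. The function $f$ is even, convex, Lipschitz and invariant under rotations of $\mathbb R^n$.

Differentiate the divergence at the minimizer in the direction of a point mass, as in Csiszár (1975). Together with rotation invariance, this gives
$$\mathbb Ef(x^0w^\top+Z)\ge K\qquad\text{for all }x^0\in V\text{ and all unit vectors }w.$$
By convexity and evenness, the bound persists when $x^0$ is multiplied by a number larger than one.

Fix $\eta>0$ with $(1+\eta)^2(1+\varepsilon/2)\le(1-\eta)(1+\varepsilon)$, and put $\mathcal A_k=\{f\le\eta K\}$. By Markov's inequality, $\mathbf P_0(Y\notin\mathcal A_k)\le e^{-\eta K}$.

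Under the alternative, condition on $g$. Outside an event of probability $e^{-cn}$ we have $|g|^2\ge(1-\eta)n$. Then $Y=(1+\eta)S+Z$ for a fixed $S$ with $\mathbb Ef(S+Z)\ge K$. By Lemma A.2,
$$\mathbf P(f(Y)\le\eta K\mid g)\le e^{\eta^2K}e^{-\eta(1+\eta)K}=e^{-\eta K}.\qquad∎$$

## 6. Minimax lower bounds

In Propositions 6.1 and 6.2, $\theta$ is hidden, and $x$, $N$ and $\beta$ are as in Definition 4.1. We first show that the divergence is $o(N)$. We then improve this to a statement in total variation.

**Proposition 6.1.** *For every fixed $s\in(0,1)$, $\ \mathsf D(\sqrt s\,xu^\top)=o(N)$.*

*Proof.* Put $(\zeta,\omega)=(x,u)$ if $\theta\ge1$, and $(\zeta,\omega)=(|x|u,\,x/|x|)$ if $\theta<1$. Then $|\omega|=1$, and $\zeta\omega^\top$ is $xu^\top$ or its transpose. Fix $0<\delta\le(1-s)/4$.

For $t\le2\delta$, observe $\sqrt s\,xu^\top+Z$ together with $(r\zeta+B_r)_{r\le t}$, where $B$ is an independent Brownian motion. Write $\langle\cdot\rangle_t$ for the posterior mean, and put $m_t=\langle\zeta\rangle_t$ and $Q(t)=\mathbb E|m_t|^2$.

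*Step 1: a priori bounds.* For $r=(3+s)/4$ we have $\mathsf D(\sqrt r\zeta)=O(N)$. This follows from (H1) if $\theta\ge1$, and from Lemma A.1 if $\theta<1$. Revealing $\omega$ reduces the experiment to $\sqrt{s+t}\,\zeta+Z$, and can only increase the mean squared norm of a posterior mean. So (3.4) and convexity give
$$Q(t)\le C_sN,\qquad\mathbb E|\langle\zeta\omega^\top\rangle_t|^2\le C_sN\qquad(t\le2\delta).\tag{6.1}$$

*Step 2: decoupling.* We claim that for some $t\in[0,\delta]$,
$$\mathcal E_t:=\mathbb E|\langle\zeta\omega^\top\rangle_t|^2-Q(t)\,\mathbb E|\langle\omega\rangle_t|^2\le o(N).$$
Let $V_t$ be the posterior covariance of $\zeta$ and $\omega$. Since $\langle\zeta\omega^\top\rangle_t=m_t\langle\omega\rangle_t^\top+V_t$ and $|\omega|=1$,
$$\mathcal E_t\le\mathbb E\big||m_t|^2-Q(t)\big|+2\sqrt{Q(t)\,\mathbb E|V_t|^2}+\mathbb E|V_t|^2.\tag{6.2}$$
By (3.4), $\mathbb E|V_t|^2$ is the derivative of $\mathbb E|\langle\omega\rangle_t|^2$. Its integral is therefore at most one, and the last two terms of (6.2) have average $O(\sqrt N)$ over $[0,\delta]$.

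Let $\ell_t$ be the log-likelihood ratio of all observations up to time $t$. By invariance, its conditional law given $(x,u)$ does not depend on $(x,u)$. The Gaussian Poincaré inequality and (6.1) therefore give
$$\operatorname{Var}\ell_t\le s\,\mathbb E|\langle\zeta\omega^\top\rangle_t|^2+tQ(t)=O(N).$$
Also $d\ell_t=m_t\cdot d\tilde B_t+\frac12|m_t|^2dt$, where $\tilde B$ is the innovation Brownian motion. Hence, for $w\le\delta$, the variable $w^{-1}\int_t^{t+w}|m_r|^2dr$ has standard deviation $O(\sqrt N/w)$.

The process $m_t$ is a martingale, so $\mathbb E|m_r-m_t|^2=Q(r)-Q(t)$ for $r\ge t$. Comparing $|m_t|^2$ with the above time average, we get
$$\mathbb E\big||m_t|^2-Q(t)\big|\le O(\sqrt N/w)+4\sqrt{Q(t+w)\{Q(t+w)-Q(t)\}}.$$
The average of $Q(t+w)-Q(t)$ over $t\in[0,\delta]$ is $O(wN)$. With $w=N^{-1/3}$, the right side of (6.2) has average $O(N^{5/6})$. This proves the claim.

*Step 3: convexity.* Let $F(s,a,b)=\mathsf D(\sqrt s\,xu^\top,\sqrt a\,x,\sqrt b\,u)$. The experiment at the time $t$ of Step 2 corresponds to $(a,b)=(t,0)$ if $\theta\ge1$, and to $(a,b)=(0,t|x|^2)$ otherwise. At that point put $q=\mathbb E|\langle u\rangle|^2<1$ and $q'=\mathbb E|\langle x\rangle|^2$. By (3.4), the gradient of $F$ is $\frac12(qq'+\mathcal E_t,\,q',\,q)$.

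Evaluate the tangent plane inequality at $(0,a+sq,b')$. The terms in $q'$ cancel, leaving
$$F(s,a,b)\le\mathsf D(\sqrt{a+sq}\,x)+\Big\{\mathsf D(\sqrt{b'}u)-\frac{b'q}2\Big\}+\frac{bq}2+\frac{s\,\mathcal E_t}2 .$$
Take $b'=(n-2)q/(1-q)$. By Lemma A.1 and (3.3), the term in braces is at most $-(n-2)J(q)$. By (H1) and the convexity of $J$,
$$\mathsf D(\sqrt{a+sq}\,x)\le snJ(q)+(1-s)\,nJ\Big(\frac a{1-s}\Big)+o(N).$$
The middle term is at most $C_s\delta^2N$, because $a=0$ unless $N=n$. Finally, $bq\le tQ(t)\le C_s\delta N$, and eventually $sn\le n-2$. Thus
$$\mathsf D(\sqrt s\,xu^\top)\le F(s,a,b)\le C_s\delta N+o(N).$$
Let $\delta\to0$. ∎

Let $P_s$ be the law of $\sqrt s\,xu^\top+Z$. Let $P_s^\circ$ be the same law with $x$ uniform on the sphere of radius $|x^0|$.

**Proposition 6.2.** *For every fixed $s_0\in(0,1)$, $\ \sup_{s\le s_0}\mathrm{TV}(P_s,P_s^\circ)\to0$.*

*Proof.* Let $F(s)=\mathsf D(\sqrt s\,xu^\top)$ and fix $s_1\in(s_0,1)$. By Proposition 6.1 and convexity, $F'(s_1)=o(N)$. So there is $s\in[s_0,s_1]$, depending on $n$, with $F'(s)+F''(s)=o(N)$. It suffices to treat this $s$, since adding noise and rescaling lowers the parameter of both laws at once. Passing to a subsequence, assume that $s^2\beta\to\beta_0<1$, and put $\mathcal Z=(1-\beta_0)^{-1/2}$.

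Let $S=\sqrt s\,xu^\top$ and $Y=S+Z$, and let $S'$ be drawn from the posterior. Given $Y$, the arrays $S$ and $S'$ are i.i.d. Hence
$$\mathbb E[(S\cdot S')^2\mid Y]\le\big(|\langle S\rangle|^2+|\operatorname{Cov}(S,S)|\big)^2,$$
and (3.4) gives $\mathbb E|S\cdot S'|=o(N)$. Choose $\delta_n\to0$ so slowly that $\mathbb E|S\cdot S'|=o(\delta_nN)$ and $\sqrt{\delta_n}N\to\infty$.

Write $L=L_S(Y)$. With $S''$ an independent draw from the prior, define
$$\tilde L=\mathbb E_{S''}\big[e^{S''\cdot Y-|S''|^2/2}\,\mathbf 1\{|S\cdot S''|\le\delta_nN\}\big].$$
The ratio $\tilde L/L$ is the posterior probability that $|S\cdot S'|\le\delta_nN$, so it tends to one in probability. Moreover,
$$\mathbb E\tilde L=\mathbb E\big[e^{S\cdot S''}\mathbf 1\{|S\cdot S''|\le\delta_nN\}\big],\qquad S\cdot S''=s\,(x\cdot x'')\,U,\quad U=u\cdot u''.$$
The event $|U|>\delta_n^{1/4}(\theta\wedge1)$ has probability at most $2e^{-\sqrt{\delta_n}N/2}$. Its contribution is thus at most $2e^{(\delta_n-\sqrt{\delta_n}/2)N}=o(1)$. On the complement, drop the indicator and integrate over $x,x''$ using Lemma 3.1(b) and (4.1). This gives
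$$\mathbb E\tilde L\le\mathbb Ee^{(\beta_0+o(1))nU^2/2}+o(1)\le\mathcal Z+o(1),$$
because the even moments of $\sqrt nU$ are at most those of $z$.

For every fixed $A$, we have $L\wedge A\le\tilde L+A(1-\tilde L/L)$. Writing $\mathbb E_0$ for expectation under $\mathbf P_0$, we deduce that
$$\mathbb E_0[L(L\wedge A)]\le\mathcal Z+o(1),\qquad\mathbb E_0(L-A)_+\le P_s(L>A)\le\mathcal Z/A+o(1).\tag{6.3}$$

The likelihood ratio $L^\circ$ of $P_s^\circ$ is the average of $L$ over rotations of $\mathbb R^p$. Put $\bar L=L^\circ\wedge A'$. This variable is rotation invariant, so $\mathbb E_0L\bar L=\mathbb E_0L^\circ\bar L\ge\mathbb E_0\bar L^2$. Together with (6.3), this gives
$$\mathbb E_0(L\wedge A-\bar L)^2\le\mathcal Z-\mathbb E_0\bar L^2+2A'\mathcal Z/A+o(1).$$
By Lemma A.3, $L^\circ$ is bounded in $L^2$ and converges in law to a variable with second moment $\mathcal Z$. Therefore the right side vanishes on letting $n\wedge p\to\infty$, then $A\to\infty$, then $A'\to\infty$. So do $\mathbb E_0(L-A)_+$ and $\mathbb E_0(L^\circ-A')_+$. Hence $\mathbb E_0|L-L^\circ|\to0$. ∎

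*Proof of Theorem 2.1(ii).* We may assume that we are in one of the four cases and that $n\theta^2/p\to\beta_1\le(1-\varepsilon)^2$. By Proposition 4.1(a), some $\theta'\ge(1-\varepsilon/4)\theta_*$ is hidden. Let $x$ be its orbit, and use the prior $v=x/|x|$.

Given $|g|$, the data have law $P_s$ with $s=\theta|g|^2/(n\theta')$. With probability tending to one, $s\le1-\varepsilon/2$. Also $s^2n\theta'^2/p\to\beta_1$ in probability. By Proposition 6.2 and Lemma A.3,
$$\mathsf R(\theta)\ge\mathbb E\{1-\mathrm{TV}(P_s,\mathbf P_0)\}=\mathbb E\{1-\mathrm{TV}(P_s^\circ,\mathbf P_0)\}+o(1)\to\mathsf r(\beta_1).$$

For the reverse inequality, use the likelihood ratio test for the signal $xu^\top$ with $x$ uniform on the sphere $|x|^2=(1-\eta)n\theta$. Its acceptance region is convex, symmetric and invariant under rotations on both sides. Its power given $g$ therefore does not depend on $v$. By Anderson's (1955) inequality, that power is nondecreasing in $|g|$. Since $|g|^2\ge(1-\eta)n$ with probability tending to one, Lemma A.3 gives $\mathsf R(\theta)\le\mathsf r((1-\eta)^2\beta_1)+o(1)$. Let $\eta\to0$. ∎

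## 7. Generalizations

### 7.1. Unknown sparsity and composite hypotheses

**Theorem 7.1.** *Fix $\varepsilon\in(0,1)$. There is a test, depending only on $(n,p,\varepsilon)$, whose two errors tend to zero uniformly for the following hypotheses on the covariance $\Sigma$ of the centered Gaussian observations:*
$$H_0:\Sigma\preceq I_p,\qquad H_1:\Sigma\succeq I_p+(1+\varepsilon)\theta_*(n,p,k)\,vv^\top\ \text{ for some }k\text{ and }v\in\mathcal B_0(k).$$

*Proof.* Write $\theta_*(k)$ for $\theta_*(n,p,k)$, and let $\eta=\varepsilon/3$. Mixing $\mu$ with a point mass at zero shows that $\theta_*(k)\ge(k/k')\theta_*(k')$ for $k\le k'$. By Theorem 2.2(c) with $\kappa_\infty=0$, there is $C$ such that eventually $\theta_*(p)\le(1+\eta)\theta_*(k)$ for all $k\ge C\sqrt{np}$.

Let $\mathcal K$ consist of $p$ and the integers $\lfloor(1+\eta)^j\rfloor\le p\wedge2C\sqrt{np}$. Every $k$ then has some $k'\ge k$ in $\mathcal K$ with $\theta_*(k')\le(1+\eta)\theta_*(k)$. Accept $H_0$ on $\bigcap_{k'\in\mathcal K}\mathcal A_{k'}$, with the sets of Theorem 5.1 built for $\eta$. This set is symmetric and convex, so by Anderson's inequality it suffices to consider $\Sigma=I_p$ and the rank one alternatives.

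The type II error vanishes by Theorem 5.1. For the grid points $k'>n$, the values of $\kappa$ are bounded below and form a geometric sequence up to bounded factors. The type I error is therefore at most
$$e^{-c(n\wedge p)}+\sum_{k\le p}e^{-ck\log(ep/k)}+C\sum_{j\ge1}e^{-cn\sqrt j}\to0.\qquad∎$$

### 7.2. The sparse eigenvalue test

The statistic of Berthet and Rigollet (2013) is $\lambda^k_{\max}=\max_{w\in\mathcal B_0(k)}|Y^\top w|^2/n$. With a suitable critical value, it attains the exact constant in the range of Theorem 2.2(a).

**Proposition 7.1.** *If $k=o(p)$ and $k\le n$, a test based on $\lambda^k_{\max}$ has vanishing errors for $\theta\ge(1+\varepsilon)\theta_*$.*

*Proof.* Let $t=(1+\varepsilon/3)h^{-1}(2k\Lambda/n)$. Use an $\eta$-net of the sphere on each support, and the bound $\mathbf P(|\chi_n^2/n-1|>t)\le2e^{-nh(t)/2}$. This gives
$$\mathbf P_0\Big(\lambda^k_{\max}>1+\frac t{1-2\eta}\Big)\le2\Big(\frac{3ep}{\eta k}\Big)^ke^{-(1+\varepsilon/3)k\Lambda}\to0.$$
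Under the alternative, $\lambda_{\max}^k\ge|Y^\top v|^2/n=1+\theta(1+o_{\mathbf P}(1))$, because $n(\theta\wedge1)^2\to\infty$. Take $\eta$ small. ∎

## Appendix: Technical lemmas

**Lemma A.1.** *For $n\ge3$ and $b\ge0$, $\ \mathsf D(\sqrt b\,u)\le\frac{n-2}2\,h\big(\frac b{n-2}\big)$.*

*Proof.* Given $y=\sqrt b\,u+Z$, the variable $t=u\cdot y/|y|$ has density proportional to $e^{\sqrt b|y|t}(1-t^2)^{(n-3)/2}$, and $|\langle u\rangle|=\langle t\rangle$. Integration by parts gives
$$(n-1)\langle t\rangle=\sqrt b\,|y|\,\langle1-t^2\rangle\le\sqrt b\,|y|\,(1-\langle t\rangle^2).$$
Let $q=\mathbb E|\langle u\rangle|^2$. Squaring and using the convexity of $w/(1-w)^2$, we obtain $(n-1)^2q/(1-q)^2\le b(b+n)$. Since $(n-1)^2\ge n(n-2)$, this implies $q\le b/(n-2+b)$. Integrate using (3.4). ∎

**Lemma A.2.** *Let $f$ be convex and Lipschitz, with $\mathbb Ee^{f(Z)}\le1$. For fixed $S$ and $\eta>0$,*
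$$\log\mathbb Ee^{-\eta f((1+\eta)S+Z)}\le-\eta(1+\eta)\,\mathbb Ef(S+Z).$$

*Proof.* For Lipschitz $\varphi$, the formula of Boué and Dupuis (1998) and Borell (2000) states that
$$\log\mathbb Ee^{\varphi(Z)}=\sup_a\{\mathbb E\varphi(B_1+A)-\mathcal C\},\qquad A=\int_0^1a_t\,dt,\quad\mathcal C=\tfrac12\mathbb E\int_0^1|a_t|^2dt.$$
Here $B$ is a Brownian motion and $a$ ranges over adapted square integrable drifts. Applied to $f$ and the drift $-a/\eta$, it gives $\eta^2\mathbb Ef(B_1-A/\eta)\le\mathcal C$. By convexity,
$$(1+\eta)f(S+B_1)\le f((1+\eta)S+B_1+A)+\eta f(B_1-A/\eta).$$
Hence $-\eta\,\mathbb Ef((1+\eta)S+B_1+A)-\mathcal C\le-\eta(1+\eta)\mathbb Ef(S+Z)$. Take the supremum over $a$. ∎

The last lemma is a version, for arbitrary aspect ratios, of the limit found by Onatski, Moreira and Hallin (2013).

**Lemma A.3.** *Let $x$ be uniform on a sphere of $\mathbb R^p$, with $|x|^4/(np)\to\beta\in[0,1)$. Under $\mathbf P_0$, the likelihood ratio $L^\circ$ of $xu^\top+Z$ is bounded in $L^2$ and converges in law to $e^{\sigma z-\sigma^2/2}$, where $\sigma^2=-\frac12\log(1-\beta)$. The limit has second moment $(1-\beta)^{-1/2}$, and the smallest sum of errors $\mathbb E_0(L^\circ\wedge1)$ tends to $\mathsf r(\beta)$.*

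*Proof.* Put $t=|x|^2/\sqrt{np}$ and $v=x/|x|$. The Hermite expansion of the likelihood ratio is
$$L^\circ(t)=\sum_{d\ge0}W_dt^d,\qquad W_d=\frac{(np)^{d/2}}{(2d)!}\,\mathbb E_{v,u}\mathrm{He}_{2d}(v^\top Yu).$$
The $W_d$ are orthogonal, $W_0=1$, and $\mathbb E_0W_d^2\le((2d-1)!!)^2/(2d)!\le1$. With independent copies $(v_i,u_i)$,
$$\mathbb E_0\prod_{i=1}^lL^\circ(t_i)=\mathbb E\exp\sum_{i<j}\sqrt{t_it_j}\,\sqrt p\,(v_i\cdot v_j)\,\sqrt n\,(u_i\cdot u_j).$$
The normalized inner products converge, with all joint moments, to independent standard normal variables. So this power series converges coefficientwise to
$$\prod_{i<j}(1-t_it_j)^{-1/2}=\mathbb E\prod_i\mathcal L(t_i),\qquad\mathcal L(t)=\exp\sum_{j\ge1}\Big(\frac{z_jt^j}{\sqrt{2j}}-\frac{t^{2j}}{4j}\Big),$$
where the $z_j$ are independent standard normal variables. Thus the joint moments of the $W_d$ converge to those of the coefficients of $\mathcal L$.

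The coefficients of the formal series $\log L^\circ(t)$ are fixed polynomials in the $W_d$. Their joint moments therefore converge to those of independent Gaussian variables, and so they converge in law. The $W_d$ are in turn polynomials in these coefficients, so they converge in law as well. The tails of both series are uniformly small in $L^2$ when $t$ stays away from one. Hence $L^\circ$ converges in law to $\mathcal L(\sqrt\beta)$, which is the stated lognormal variable. Finally, $\mathbb E(e^{\sigma z-\sigma^2/2}\wedge1)=2\mathbf P(z>\sigma/2)$. ∎
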